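\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\bf\LARGE BRST Vacua and Long-Range Order}\\[.3cm]
{\bf\LARGE in Two-Dimensional Chromodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}\noindent
The vacua of massless $QCD_2$ are usually counted by dropping the
Yang--Mills term and solving the BRST conditions of the remaining $G/G$
theory. We derive the count at finite coupling, for every simple, simply
connected gauge group and every vector-like quark content. The tool is an
inequality: in each gauge field on the sphere, the correlators of
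left-right symmetric current-algebra primaries are at least as large as in
the free theory. Given the continuum limit and the known mass gap of the
colour sector, every primary of that sector condenses, and each phase of
the gauge field carries exactly one colour vacuum per integrable weight.
This excludes the other infrared phases allowed by the non-invertible
symmetry. It also shows that the chiral condensate is non-zero in all the
gapped theories.
\end{abstract}
\newpage

Two-dimensional chromodynamics ($QCD_2$) has long been expected to have
several vacua when the quarks lie in a higher representation \cite{Wi}.
Abdalla and Rothe \cite{AR} studied the massless theory in its decoupled
formulation, where the BRST conditions restrict only a conformally
invariant sector. That sector is a $G/G$ topological theory. For $SU(2)$
at level one they found two ground states per chirality, of isospin $0$
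and $\frac12$. The massive sector was taken to play no role in the count.

Later analytic work takes the same step. Kutasov and Schwimmer \cite{KS}
identified the long-distance limit with the limit of infinite coupling,
$e\to\infty$, which is a coset model. Komargodski, Ohmori, Roumpedakis and
Seifnashri \cite{KORS} found non-invertible symmetries which force a
degeneracy at every coupling. They stressed that the two limits need not
agree, and exhibited other infrared phases with the same symmetry. For
$SU(2)$ at level $k$, for instance, the symmetry allows one phase for each
ADE diagram of Coxeter number $k+2$, with a vacuum at each node \cite{Os}.
Infinite coupling gives the diagram $A_{k+1}$.

We call the agreement of the two limits the coset conjecture. It is
assumed in \cite{DGY,DG,CGH}, and has recently been tested on the lattice
for four theories \cite{DGPS}. The string tensions of \cite{KORS} require,
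in addition, a non-zero chiral condensate. This is supported by
bosonization \cite{Sm} and by the lattice results, but it does not follow
from symmetry.

Our aim is to derive these statements from the positivity of the
functional integral. We first prove a lower bound on correlators in an
arbitrary gauge field, eq.~(\ref{ineq}). Combined with the mass gap, it
gives a non-vanishing order parameter for every BRST vacuum,
eq.~(\ref{lro}). Modular invariance then shows that these vacua exhaust
each phase of the gauge field, eq.~(\ref{main}). When that phase is
unique, we obtain the coset conjecture for the partition function on every
closed surface, eq.~(\ref{genus}). The method belongs to the tradition of
QCD inequalities \cite{We,VW}. Its closest precedent is the bound of Vafa
and Witten on low Dirac eigenvalues \cite{VW}, which constrains quark
bilinears. To count vacua we need a bound for all primaries.

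\head{Current blocks and the colour theory}

Let $G$ be compact, simple and simply connected; products of such groups
need no change in the argument. The quarks are massless Majorana fermions,
with both chiralities in the same real representation. This includes Dirac
quarks. Their colour currents form a Kac--Moody algebra of level $k\geq1$.
For each integrable weight $\nu$ we write $\cV_\nu$ for the corresponding
module and $\Delta_\nu$ for its conformal weight. Its primary states form
a representation $R_\nu$ of $G$, of dimension $d_\nu$.

The antiperiodic Fock space of one chirality decomposes as
\be\label{fock}
{\cal F}=\bigoplus_\nu C_\nu\otimes\cV_\nu ,
\ee
where the coset spaces $C_\nu$ do not couple to the gauge field. The
physical Hilbert space on a circle is therefore \cite{KS}
\be\label{hilb}
\cH=\bigoplus_{\lambda,\mu}C_\lambda\otimes\bar C_\mu\otimes
\cH_{\lambda\mu}.
\ee
Here $\cH_{\lambda\mu}$ consists of the gauge-invariant states built from
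$\cV_\lambda\otimes\bar\cV_\mu$ and the gauge field. All the dependence on
$e$ resides in these spaces.

The $\cH_{\lambda\mu}$ depend on the quarks only through $k$. They belong
to the level $k$ Wess--Zumino--Witten (WZW) model coupled to a Yang--Mills
field, which we call the {\it colour theory}. Its Hilbert space is
$\bigoplus_\nu\cH_{\nu\nu}$. The Verlinde lines of the WZW model stay
topological at finite $e$ \cite{KORS}, and they distinguish the summands.
We call $\nu$ the {\it charge} of a state or operator in $\cH_{\nu\nu}$.
The spaces with $\lambda\neq\mu$ occur in the sectors twisted by these
lines. At $e=\infty$ the colour theory is the $G/G$ model, with one
physical state for each integrable weight \cite{AR,AGSYS,BT}.

We use two inputs, which we do not prove.

\begin{itemize}
\item[(A)] {\it The continuum theory exists.} The cutoff can be removed,
with the normalization of the primary fields inherited from the free
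theory, as expected in a superrenormalizable model. On a large sphere the
correlators tend to those of a unitary, Euclidean invariant theory on the
plane, averaged over its pure vacua $a$ with weights $p_a>0$.

\item[(B)] {\it The colour theory has a mass gap $m>0$,} so that at long
distances it is a topological field theory. It then has finitely many
vacua. Its ground states on a large circle correspond to the functions
$a\mapsto\langle O\rangle_a$, with $O$ a local operator.
\end{itemize}

\noindent
The gap is known from light-cone quantization. Delmastro, Gomis and Yu
\cite{DGY} showed that $QCD_2$ is gapped if and only if the coset in
(\ref{fock}) has zero central charge. The light-cone Hamiltonian
$\sum_{j>0}j^{-2}J^b_{-j}J^b_j$ contains only the currents \cite{KS}, so
their criterion applies equally to the colour theory, whose coset is
trivial. Neither input says how many vacua there are.

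Let $\cN_{\lambda\mu}$ be the number of states in $\cH_{\lambda\mu}$ whose
energy above the vacuum tends to zero as the circle grows. The problem is
to find this matrix at finite $e$.

\head{Decoupled form of the correlators}

We work on the sphere. Conformal factors are omitted, since they are
common to the free and interacting correlators and disappear at large
radius. Outside a set of complex codimension one, which has measure zero,
every smooth gauge field can be written as \cite{Ga}
\be\label{U}
A_{\bar z}=-\partial_{\bar z}U\,U^{-1},\qquad U:S^2\to G^{\mathbb C}.
\ee
The field $H=U^\dagger U$ is gauge invariant. The matter partition
function $Z[A]$ is the exponential of the real WZW action of $H$
\cite{PW,Ga}. It is positive, and it is the same for the quarks and for
the level $k$ WZW model. The gauge field is thus integrated with the
non-negative weight
\be\label{weight}
w[A]\,Z[A],\qquad w[A]=e^{-S_{YM}[A]} .
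\ee
Any gauge-invariant cutoff will do if it keeps this weight non-negative
and the field seen by the quarks smooth. One may, for example, smooth $A$
by the Yang--Mills gradient flow before coupling it to them.

Each coset state $u\in C_\nu$ defines a multiplet $u^\alpha(z)$,
$\alpha=1,\dots,d_\nu$, of chiral fields which are primary under the
currents. Their free correlator
\be
\Psi=\langle u_1(z_1)\cdots u_s(z_s)\rangle_{\rm free}
\in R_{\nu_1}\otimes\cdots\otimes R_{\nu_s}
\ee
is a $G$-invariant tensor. In the background (\ref{U}) the normalized
correlator becomes
\be\label{ward}
\Psi_A=U(z_1)\otimes\cdots\otimes U(z_s)\,\Psi .
\ee

This is the integrated chiral Ward identity \cite{Ga}, and we recall its
derivation. Join $U$ to the identity by a path, which is possible because
$\pi_2(G)=0$, and put $\epsilon=\dot UU^{-1}$. Then
$\dot A_{\bar z}=-D_{\bar z}\epsilon$, so the derivative of the correlator
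is a connected insertion of $\int\tr\,J D_{\bar z}\epsilon$. Integrate by
parts. The anomaly drops out of the connected correlator. Since $u_i$ is
primary, $J$ has only a simple pole at $z_i$, and this contributes the
action of $\epsilon(z_i)$ on the $i$-th factor. Integration along the path
gives (\ref{ward}).

The mirror fields $\bar u_\alpha$ of the opposite chirality have the
complex conjugate correlators. Consider the gauge-invariant operators
\be
O_u=\eta_u\,d_\nu^{-1/2}\sum_\alpha u^\alpha\,\bar u_\alpha ,
\ee
with $\eta_u=1$ for bosonic $u$ and $\eta_u=i$ for fermionic $u$. When $u$
is the quark field, $O_u$ is the mass operator. The phases $\eta_u$ cancel
the sign produced by separating the two chiralities, so that
\be\label{norm}
\langle O_{u_1}(z_1)\cdots O_{u_s}(z_s)\rangle_A
=(d_{\nu_1}\cdots d_{\nu_s})^{-1/2}\,\|\Psi_A\|^2 .
\ee

The analogous operators of the colour theory are the characters
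$O_\nu=\tr_\nu\,g$ of the WZW field, which have charge $\nu$. Their
two-point function contains a single invariant tensor, the identity of
$R_\nu$, which (\ref{ward}) turns into $U(z)U(0)^{-1}$. With $r=|z|$ we
get
\be\label{two}
\langle O_\nu(z)O^\dagger_\nu(0)\rangle_A
=r^{-4\Delta_\nu}\,\frac1{d_\nu}\tr_\nu\!\left[H(z)H(0)^{-1}\right].
\ee
Its average with the weight (\ref{weight}) will be called $G_\nu(r)$.

\head{The Schwinger model as a guide}

For $G=U(1)$ the average can be computed \cite{LS}. Here $H=e^{2\phi}$, and
the weight is Gaussian with action
\be
\int d^2x\left[\frac1{2e^2}(\nabla^2\phi)^2
+\frac k{2\pi}(\nabla\phi)^2\right].
\ee
The propagator of $\phi$ is $\frac\pi k\,[p^{-2}-(p^2+m^2)^{-1}]$, with
$m^2=ke^2/\pi$. For chiral charge $q$ one has $\Delta=q^2/2k$, and
\be\label{schw}
G(r)=r^{-4\Delta}\left\langle e^{2q[\phi(z)-\phi(0)]}\right\rangle
=\left(\frac{me^\gamma}2\right)^{4\Delta}e^{4\Delta K_0(mr)} ,
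\ee
where $\gamma$ is Euler's constant and $K_0$ is the Bessel function. The
constant limit at large $r$ is the squared condensate.

One can see that this limit is non-zero without computing it. By Jensen's
inequality the average in (\ref{schw}) is at least one, so $G(r)$ cannot
decay faster than a power. In a gapped theory it approaches its limit
exponentially. Hence the limit does not vanish.

In the non-abelian case the average is out of reach. The lower bound
survives, however, and it even holds before averaging.

\head{A lower bound in every gauge field}

Let $v\neq0$ be a $G$-invariant vector in
$R_{\nu_1}\otimes\cdots\otimes R_{\nu_s}$. We claim that for all
$U_1,\dots,U_s\in G^{\mathbb C}$,
\be\label{kn}
\|U_1\otimes\cdots\otimes U_s\,v\|\geq\|v\| .
\ee
This is a special case of a theorem of Kempf and Ness \cite{KN}, and the
proof is short.

By the polar decomposition, $U_i^\dagger U_i=e^{X_i}$, with $X_i$ a
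Hermitian element of the complexified Lie algebra. Let $X_i$ act on the
$i$-th factor and put $X=\sum_iX_i$. For $\|v\|=1$, convexity of the
exponential gives
\be
\|U_1\otimes\cdots\otimes U_s\,v\|^2=\langle v,e^Xv\rangle
\geq e^{\langle v,Xv\rangle}.
\ee
Because $v$ is invariant, $\langle v,X_iv\rangle$ is a linear function of
$X_i$ which is invariant under conjugation by $G$. A semisimple Lie
algebra has no such function other than zero. Thus
$\langle v,Xv\rangle=0$, which proves (\ref{kn}).

Applying (\ref{kn}) to (\ref{ward}) and (\ref{norm}), we find that in
every background (\ref{U}), and at all distinct points,
\be\label{ineq}
\langle O_{u_1}(z_1)\cdots O_{u_s}(z_s)\rangle_A\ \geq\
\langle O_{u_1}(z_1)\cdots O_{u_s}(z_s)\rangle_{\rm free}\ \geq\ 0 .
\ee
In the same way, the normalized trace in (\ref{two}) is at least one.
Indeed, $H(z)H(0)^{-1}$ has positive eigenvalues and unit determinant.

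These bounds are independent of $A$, so they survive averaging with any
non-negative weight. In particular,
\be\label{low}
G_\nu(r)\geq r^{-4\Delta_\nu}
\ee
at all distances and couplings, uniformly in the cutoff and the volume.
The constant is sharp, as equality holds at $e=0$. So far we have used
neither (A) nor (B).

\head{Long-range order}

By (A) and (B), the scalar correlator $G_\nu$ has the spectral
representation
\be
G_\nu(r)=\Sigma_\nu^2+\int_m^\infty d\rho_\nu(M)\,K_0(Mr),\qquad
\Sigma_\nu^2=\sum_ap_a\,|\langle O_\nu\rangle_a|^2 ,
\ee
with $d\rho_\nu\geq0$. Fix $r_0>0$. Since $e^xK_0(x)$ decreases, for
$r>r_0$ the integral is at most $e^{-m(r-r_0)}G_\nu(r_0)$. Together with
(\ref{low}) this gives
\be\label{lro}
\Sigma_\nu^2\ \geq\ \sup_{r>r_0}
\left[r^{-4\Delta_\nu}-e^{-m(r-r_0)}G_\nu(r_0)\right]\ >\ 0 .
\ee
{\it Every primary of the colour theory condenses.} The function
$a\mapsto\langle O_\nu\rangle_a$ is therefore a non-zero ground state of
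charge $\nu$, and $\cN_{\nu\nu}\geq1$ for every integrable $\nu$.

We shall need a refinement. Put $n=\cN_{00}$. The neutral ground states
form an algebra of functions on the set of vacua, closed under complex
conjugation. They thus divide the vacua into $n$ classes, and are spanned
by the indicator functions $\pi_1,\dots,\pi_n$ of these classes. We claim
that
\be\label{diag}
\cN_{\nu\nu}\geq n\qquad\mbox{for all }\nu .
\ee
For $n=1$ this has just been shown.

For general $n$, note that the neutral sector is generated by the gauge
field and the currents. A current insertion is a derivative of the matter
partition function with respect to $A$. Integration by parts, that is, the
Maxwell equation, turns it into a functional of $A$. Neutral states can
therefore be approximated by inserting bounded, gauge-invariant functions
of $A$ in a disc. The space of neutral ground states has finite dimension,
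so for each class $c$ there is a real function $X$ of this kind with
$\langle X\rangle_a=\pi_c(a)$. The classes are thus the phases of the
gauge field itself, and $n=1$ means that gauge-field observables cluster.

Let $\bar X$ be the mean of $\ell$ translates of $X$. The weight
$\bar X^2wZ$ is non-negative, so the pointwise bound on (\ref{two}) gives
\be
\langle\bar X^2\,O_\nu(z)O_\nu^\dagger(0)\rangle
\geq r^{-4\Delta_\nu}\langle\bar X^2\rangle .
\ee
Move the translates far from each other and from $0$ and $z$, and then let
$\ell\to\infty$. By clustering in each pure vacuum, $\bar X^2$ is replaced
by $\pi_c(a)$, and
\be
\sum_{a\in c}p_a\langle O_\nu(z)O_\nu^\dagger(0)\rangle_a
\geq r^{-4\Delta_\nu}\sum_{a\in c}p_a .
\ee
If $\langle O_\nu\rangle_a$ vanished throughout the class, the left side
would decay exponentially, which is impossible. Hence the $n$ functions
$\pi_c(a)\langle O_\nu\rangle_a$ are non-zero. They have charge $\nu$ and
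disjoint supports, which proves (\ref{diag}).

\head{The vacua of the colour theory}

It remains to show that there are no further ground states. On a square
torus of side $L$ consider
\be\label{torus}
T_{\lambda\mu}={\rm Tr}_{\cH_{\lambda\mu}}e^{-L\hat H}
=\int{\cal D}A\;w[A]\,\chi_\lambda[A]\,\overline{\chi_\mu[A]} .
\ee
Here $\hat H$ is the Hamiltonian and $\chi_\lambda[A]$ is the character of
$\cV_\lambda$ in the background $A$. We include in $\chi_\lambda$ the
$\lambda$-independent local factor which makes the product gauge
invariant.

A rotation by $90^\circ$ leaves $w$ unchanged. Up to a common phase, it
acts on the characters by the modular matrix $S$, which is unitary and has
$S_{0\lambda}>0$ \cite{KP}. Thus $T=STS^\dagger$ at every $L$ and $e$. By
(B), $e^{\varepsilon L^2}T$ tends to $\cN$ as $L\to\infty$, where
$\varepsilon$ is the vacuum energy density. Therefore
$\cN=S\cN S^\dagger$.

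The $00$ entry of this relation, combined with (\ref{diag}), gives
\be
n=\sum_{\lambda,\mu}S_{0\lambda}S_{0\mu}\,\cN_{\lambda\mu}
\ \geq\ \sum_\nu S_{0\nu}^2\,\cN_{\nu\nu}
\ \geq\ n\sum_\nu S_{0\nu}^2=n .
\ee
Both inequalities must be equalities. Since all the coefficients are
positive, we obtain our main result,
\be\label{main}
\cN_{\lambda\mu}=n\,\delta_{\lambda\mu}.
\ee
{\it Each phase of the gauge field carries exactly one vacuum of the
colour theory for each integrable weight.} For $SU(2)$ at level $10$, for
example, symmetry allows $11$, $7$ or $6$ vacua in a phase, corresponding
to $A_{11}$, $D_7$ and $E_6$. Only the first case occurs.

For $n=1$, positivity also fixes the long-distance limit on a closed
surface $\Omega$ of any genus. Replace the characters in (\ref{torus}) by
an orthonormal basis of conformal blocks on $\Omega$. This defines a
matrix $T_\Omega$, which is positive semidefinite because it is a Gram
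matrix. At $e=\infty$ it is proportional to the identity \cite{Wi2}. At
finite $e$, its normalized large-area limit $T^\infty_\Omega$ is the
operator of a topological surface defect in level $k$ Chern--Simons theory
\cite{KORS,CGH}. Such a defect is a module category over the category of
Verlinde lines \cite{FSV}, and it is indecomposable because $n=1$.

We use two known facts about these module categories. First, an
indecomposable one is specified by two connected \'etale algebras and a
braided equivalence between their local modules. It is invertible when
both algebras are trivial (\cite{DNO}, Corollary 3.8 and Remark 3.9).
Second, the invertible ones form a finite group \cite{ENO}.

The two algebras contain the weight $\lambda$ with multiplicities
$\cN_{\lambda0}$ and $\cN_{0\lambda}$, so they are trivial by
(\ref{main}). Some power of $T^\infty_\Omega$ is therefore a non-zero
multiple of the identity. A positive semidefinite matrix with this
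property has equal eigenvalues, and so
\be\label{genus}
T^\infty_\Omega\ \propto\ {\bf 1}.
\ee
Up to normalization, the long-distance limit agrees with the limit
$e\to\infty$ on every closed surface.

\head{The vacua of $QCD_2$}

We now restore the quarks. Let $u,u'\in C_\nu$ be normalized
quasi-primary states of coset weights $h,h'$. Let $O_{uu'}$ be formed like
$O_u$, but from $u$ and $\bar u'$. The derivation of (\ref{two}) gives the
exact relation
\be\label{quark}
\langle O_{uu'}(z)O^\dagger_{uu'}(0)\rangle
=\frac{G_\nu(r)}{z^{2h}\,\bar z^{2h'}}
\ \sim\ \frac{\Sigma_\nu^2}{z^{2h}\,\bar z^{2h'}}\qquad(r\to\infty).
\ee
By (\ref{lro}) the coefficient does not vanish, so each of these operators
has exactly its coset weights in the infrared. By (\ref{hilb}) and
(\ref{main}), the full infrared spectrum is $n$ copies of
$\bigoplus_\nu C_\nu\otimes\bar C_\nu$. If $b_\nu$ is the dimension of the
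weight-zero subspace of $C_\nu$, the number of vacua is
\be\label{count}
n\sum_\nu b_\nu^2 .
\ee
On a general surface the partition function is the matrix $T_\Omega$
contracted with the coset blocks of the two chiralities. For $n=1$,
(\ref{genus}) turns it into the partition function of the coset model.

If the coset has zero central charge, all coset weights vanish. Taking for
$u$ the quark field in (\ref{quark}), we conclude that {\it the chiral
condensate is non-zero in some vacuum of every gapped theory in our
class}. This conclusion, and the lower bound $\sum_\nu b_\nu^2$ on the
number of vacua, need only (A) and the gap criterion of \cite{DGY} for the
quark theory itself. To see this, apply the argument of (\ref{lro})
directly to the operators $O_{uu'}$, whose mixed two-point functions
vanish in an orthonormal basis.

For one adjoint Majorana quark, (\ref{fock}) contains
$2^{{\rm rank}\,G}$ distinct modules, each of them once \cite{CKMP}. There
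are thus at least $2^{{\rm rank}\,G}$ vacua for every $G$, and exactly
that many in each phase of the gauge field. The small-mass string tensions
of \cite{KORS} are proportional to the condensate, so their overall
coefficient is non-zero.

For $SU(2)$ at level one, the two BRST solutions of \cite{AR} are realized
at every coupling. The left and right isospins must be equal, so a phase
of the colour theory has two vacua, distinguished by the sign of
$\langle\tr\,g\rangle$. With one Dirac doublet, the lowest coset weight in
$C_{1/2}$ is $\frac14$. The isospin $\frac12$ solution is then accompanied
by a massless flavour excitation, and (\ref{quark}) shows that the
correlator of the mass operator falls exactly as $1/r$.

\medskip

To summarize, the gauge field can only increase the correlators of the
diagonal primaries. Once the colour sector is gapped, this forces them all
to condense, and modular invariance leaves room for no other vacua in the
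same phase. The BRST count therefore holds in the interacting theory.

The explicit form of the Yang--Mills action played no role for $n=1$. The
result extends to any local, non-negative weight $w$ for which (A) and (B)
hold, such as one produced by additional scalars or massive Dirac quarks.
No such deformation of the $SU(2)$ colour theory reaches a phase of type
$D$ or $E$. This can be checked in an integrable case. If $w$ is the
partition function of a gauged principal chiral field, one obtains the WZW
model with a current-current interaction \cite{Sf}. For $SU(2)$ its exact
solution has $k+1$ vacua \cite{ABL}, as (\ref{main}) requires. The lattice
degeneracies and non-zero condensates of \cite{DGPS} also agree with our
results, with $n=1$.

Some questions remain. We have not shown that $n=1$, that is, that the
gauge field has no coexisting phases of its own; this is also assumed in
the coset conjecture. The bound (\ref{lro}) does not give the size of the
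condensate without an upper bound on $G_\nu$ at one distance. Finally,
chiral theories lie outside the argument, since their weight is not
positive.

\begin{thebibliography}{99}
\bibitem{Wi} E. Witten, Nuovo Cim. A51 (1979) 325.
\bibitem{AR} E. Abdalla and K. D. Rothe, {\it BRST cohomology and vacuum
structure of two-dimensional chromodynamics}, HD--THEP--95--34,
Phys. Lett. B363 (1995) 85.
\bibitem{KS} D. Kutasov and A. Schwimmer, Nucl. Phys. B442 (1995) 447,
hep-th/9501024.
\bibitem{KORS} Z. Komargodski, K. Ohmori, K. Roumpedakis and
S. Seifnashri, JHEP 03 (2021) 103, arXiv:2008.07567.
\bibitem{Os} V. Ostrik, Transform. Groups 8 (2003) 177.
\bibitem{DGY} D. Delmastro, J. Gomis and M. Yu, {\it Infrared phases of
2d QCD}, JHEP 02 (2023) 157, arXiv:2108.02202.
\bibitem{DG} D. Delmastro and J. Gomis, {\it RG flows in 2d QCD},
arXiv:2211.09036.
\bibitem{CGH} C. C\'ordova, D. Garc\'{\i}a-Sep\'ulveda and N. Holfester,
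{\it Particle-soliton degeneracy in 2D quantum chromodynamics},
arXiv:2412.21153.
\bibitem{DGPS} R. Dempsey, A.-M. E. Gl\"uck, S. S. Pufu and
B. T. S{\o}gaard, {\it Vacuum structure of gapped QCD$_2$ theories from
the infinite Hamiltonian lattice}, arXiv:2601.16262.
\bibitem{Sm} A. V. Smilga, Phys. Rev. D49 (1994) 6836.
\bibitem{We} D. Weingarten, Phys. Rev. Lett. 51 (1983) 1830.
\bibitem{VW} C. Vafa and E. Witten, Commun. Math. Phys. 95 (1984) 257.
\bibitem{AGSYS} O. Aharony, O. Ganor, J. Sonnenschein, S. Yankielowicz and
N. Sochen, Nucl. Phys. B399 (1993) 527.
\bibitem{BT} M. Blau and G. Thompson, Nucl. Phys. B408 (1993) 345.
\bibitem{Ga} K. Gaw\c{e}dzki, {\it Conformal field theory: a case study},
hep-th/9904145.
\bibitem{PW} A. M. Polyakov and P. B. Wiegmann, Phys. Lett. B131 (1983)
121.
\bibitem{LS} J. H. Lowenstein and J. A. Swieca, Ann. Phys. 68 (1971) 172.
\bibitem{KN} G. Kempf and L. Ness, Lecture Notes in Math. 732 (1979) 233.
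\bibitem{KP} V. G. Kac and D. H. Peterson, Adv. Math. 53 (1984) 125.
\bibitem{Wi2} E. Witten, Commun. Math. Phys. 144 (1992) 189.
\bibitem{FSV} J. Fuchs, C. Schweigert and A. Valentino, {\it Bicategories
for boundary conditions and for surface defects in 3-d TFT},
arXiv:1203.4568.
\bibitem{DNO} A. Davydov, D. Nikshych and V. Ostrik, {\it On the structure
of the Witt group of braided fusion categories}, arXiv:1109.5558.
\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, Quantum Topol. 1
(2010) 209.
\bibitem{CKMP} P. Cellini, V. G. Kac, P. M\"oseneder Frajria and P. Papi,
Adv. Math. 207 (2006) 156.
\bibitem{Sf} K. Sfetsos, Nucl. Phys. B880 (2014) 225.
\bibitem{ABL} C. Ahn, D. Bernard and A. LeClair, Nucl. Phys. B346 (1990)
409.
\end{thebibliography}

\end{document}
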